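\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\setlist[enumerate,2]{label={\rm(\alph*)}}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\diag}{\operatorname{diag}}

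\title{Decomposable kernels and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Regular completely bounded kernels with values in $\cll(\cla,\clb)$
  are known to have Kolmogorov decompositions when $\clb$ is
  injective.  We extend this to subalgebras of finite index in
  injective algebras, and prove a sharp converse for arbitrary unital
  $C^*$-algebras: the best constant in the decomposition is $1$ if
  $\clb$ is injective and at least $2$ otherwise.  For monotone
  complete $\clb$, the mere existence of the decompositions forces
  injectivity, even when $\cla=\mathbb C$.
\end{abstract}

\maketitle

\section{Motivation}

By Wittstock's theorem \cite{Wi}, the completely positive maps into an
injective $C^*$-algebra $\clb$ span the completely bounded ones.
Whether this property of $\clb$ characterises injectivity depends on
the class of algebras considered.
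\begin{itemize}[label=$\bullet$]
\item It does for von Neumann algebras (Haagerup \cite{Haa}) and for
  separable $C^*$-algebras (Huruya \cite{Hu86}).
\item It does not for commutative $C^*$-algebras (Huruya \cite{Hu84}).
\item It does for commutative $C^*$-algebras once a norm condition is
  placed on the decompositions (Huruya \cite{Hu85}).
\end{itemize}
We shall see that passing from maps to kernels gives a
characterisation which holds for every unital $C^*$-algebra.

Throughout, $\cla$ and $\clb$ are nonzero \textbf{unital}
$C^*$-algebras, and ${\mathbb K}_X(\cla,\clb)$ denotes the functions
from $X\times X$ to the space $\cll(\cla,\clb)$ of bounded linear
maps.  When $\cla=\mathbb C$ we identify $k(x,y)$ with $k(x,y)[1]$ and
speak of a \textbf{$\clb$-valued} kernel.  A kernel is
\textbf{hermitian} if $k(x,y)[a]^*=k(y,x)[a^*]$, and
\textbf{completely positive} if all finite sums
$\sum b_i^*k(x_i,x_j)[a_i^*a_j]b_j$, with $x_i\in X$, $a_i\in\cla$ and
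$b_i\in\clb$, are positive.  An $(\cla,\clb)$-correspondence is a
right Hilbert $\clb$-module on which $\cla$ is unitally represented by
adjointable operators.  Inner products are conjugate linear in the
first variable.  We rely on the following result of Barreto, Bhat,
Liebscher and Skeide.

\begin{theorem}[{\cite[Theorem~3.2.3]{BBLS}}]
  \label{thm:BBLS}
  A kernel $k\in{\mathbb K}_X(\cla,\clb)$ is completely positive if
  and only if $k(x,y)[a]=\ip{\iota(x)}{a\cdot\iota(y)}$ for some map
  $\iota$ from $X$ to an $(\cla,\clb)$-correspondence.
\end{theorem}

Bhattacharyya, Dritschel and Todd introduced Kolmogorov decompositions
of kernels in ${\mathbb K}_X(\cla,\clb)$ which need not be positive.
Their main result \cite[Theorem~6.1]{BDT} says that if $\clb$ is
injective, then every regular completely bounded kernel has one (the
definitions are recalled in the next section).  Ball, Marx and
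Vinnikov \cite{BMV} later proved a version for free noncommutative
kernels on certain finite sets, with range algebra $\cll(\clh)$.  The
converse results we know of concern maps.  Besides those listed above
there is the work of Smith and Williams \cite{SW}, and the recent
theorem of Okayasu \cite{Ok} that a von Neumann algebra is injective
as soon as the decomposable and completely bounded norms agree on maps
from $\ell^\infty_3$ into it.  To our knowledge, all of these reach
injectivity only under a further assumption on the range algebra.

Let $\kappa(\clb)$ be the least constant bounding the decomposable
norms of all completely contractive kernels with range algebra $\clb$.
Our main result, Theorem~\ref{thm:main}, has three parts.  First, the
theorem of \cite{BDT} holds whenever $\clb$ has finite index, in a
weak form of the sense of Pimsner and Popa, in an injective algebra,
and the index bounds $\kappa(\clb)$.  Second, for every unital
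$C^*$-algebra,
\begin{equation*}
  \clb\text{ is injective}\iff\kappa(\clb)=1\iff\kappa(\clb)<2.
\end{equation*}
Third, a monotone complete $C^*$-algebra satisfies the conclusion of
the theorem of \cite{BDT} only if it is injective, and it is enough to
test with $\cla=\mathbb C$.  The number $2$ is optimal.  Indeed, we
compute $\kappa(\clb)$ whenever $\clb$ lies between an injective
algebra and one of its essential ideals, and every positive integer
occurs.

The obstacle to a converse is that $\clb$ has no predual, so weak
limits and invariant means lead out of the algebra.  We replace them
by the pigeonhole principle, using index sets of cardinality larger
than that of $\clb$.  For this reason the argument does not decide
whether maps alone characterise injectivity.

Section~2 defines the constants.  Section~3 bounds $\kappa$ by the
index and gives a device for obtaining lower bounds.  In Section~4 we
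show how $\clb$ determines the order of its injective envelope.  This
is applied in Section~5, the heart of the paper, to prove that
decomposability of kernels makes each positive invertible element of
the envelope an increasing limit of elements of $\clb$.  The main
theorem is proved in Section~6, and Section~7 shows that it is sharp.

\section{Introducing the constants}

For $k\in{\mathbb K}_X(\cla,\clb)$ and
$F=\{x_1,\ldots,x_n\}\subset X$, let $k_F:M_n(\cla)\to M_n(\clb)$ be
the map $(a_{ij})\mapsto(k(x_i,x_j)[a_{ij}])$, and put
$\|k\|_{cb}=\sup_F\|k_F\|_{cb}$.  The first definition is taken from
\cite{BDT}.

\begin{definition}
  The kernel $k$ is \textbf{completely contractive} if
  $\|k\|_{cb}\le1$.  It is a \textbf{regular completely bounded}
  kernel if $c(x)k(x,y)c(y)$ is completely contractive for some
  $c:X\to(0,1]$.  A \textbf{Kolmogorov decomposition} of $k$ is an
  expression
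  \begin{equation*}
    k(x,y)[a]=\ip{J\iota(x)}{a\cdot\iota(y)},
  \end{equation*}
  where $\iota$ maps $X$ to an $(\cla,\clb)$-correspondence and $J$ is
  an adjointable contraction commuting with the action of $\cla$.
\end{definition}

For estimates it is convenient to absorb $J$.

\begin{definition}
  A \textbf{factorisation} of $k$ is a pair of maps $v,w$ from $X$ to
  an $(\cla,\clb)$-correspondence with
  $k(x,y)[a]=\ip{v(x)}{a\cdot w(y)}$.  The \textbf{decomposable norm}
  $\|k\|_{dec}\in[0,\infty]$ is the infimum of
  $\sup_x\|v(x)\|\,\sup_y\|w(y)\|$ over the factorisations with $v$
  and $w$ bounded.
\end{definition}

We regard linear maps as kernels on a one point set.  For these,
$\|\cdot\|_{dec}$ is the norm introduced by Haagerup in \cite{Haa}.

\begin{lemma}
  \label{lem:basic}
  Let $k\in{\mathbb K}_X(\cla,\clb)$.
  \begin{enumerate}
  \item $k$ has a Kolmogorov decomposition if and only if it has a
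    factorisation.
  \item $\|k\|_{cb}\le\|k\|_{dec}$.
  \item If $k$ is hermitian and $\|k\|_{dec}<r$, there is a kernel
    $L\in{\mathbb K}_X(\cla,\clb)$ with $L\pm k$ completely positive
    and $\|L(x,x)\|\le r$ for all $x$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A Kolmogorov decomposition gives the factorisation $v=J\iota$,
  $w=\iota$.  Given a factorisation in $E$, take $\iota=v\oplus w$ and
  $J(\xi\oplus\eta)=0\oplus\xi$ on $E\oplus E$.  This proves (i).
  Part (ii) follows from
  $k_F(a)=\diag(v(x_i))^*\,a\,\diag(w(x_j))$.  For (iii), choose a
  factorisation and rescale it so that $\|v(x)\|^2,\|w(x)\|^2\le r$.
  Put
  \begin{equation*}
    L(x,y)[a]=\tfrac12\ip{v(x)}{a\cdot v(y)}
    +\tfrac12\ip{w(x)}{a\cdot w(y)}.
  \end{equation*}
  Since $k$ is hermitian,
  $(L\pm k)(x,y)[a]=\frac12\ip{v(x)\pm w(x)}{a\cdot(v(y)\pm w(y))}$.
\end{proof}

Scalar weights can be absorbed into $v$ and $w$.  So all regular
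completely bounded kernels have Kolmogorov decompositions as soon as
the completely contractive ones do.

\begin{definition}
  The \textbf{decomposition constant} $\kappa(\clb)\in[1,\infty]$ is
  the supremum of $\|k\|_{dec}$ over all sets $X$, all $\cla$ and all
  completely contractive $k\in{\mathbb K}_X(\cla,\clb)$.  The same
  supremum with $\cla=\mathbb C$ is denoted by $\kappa_0(\clb)$.
\end{definition}

\begin{definition}
  Let $\clb\subset\clm$ be a unital inclusion of $C^*$-algebras.  Its
  \textbf{index} is
  \begin{equation*}
    [\clm:\clb]=\inf\{\|\theta\| : \theta:\clm\to\clb
    \text{ is linear and }\theta-\mathrm{id}_\clm
    \text{ is completely positive}\},
  \end{equation*}
  with $\inf\emptyset=\infty$.
\end{definition}

If $\theta$ were required to be a multiple of a conditional
expectation, this would be the completely positive form of the
Pimsner--Popa index \cite{PP}.  We ask for no module property.

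\section{Finite index and matrix completion}

A factorisation of $k$ is the same thing as a completely positive
$2\times2$ matrix of kernels with $k$ in the corner.  As in
\cite{BDT}, we find such a matrix over an injective algebra by working
on finite sets and using compactness.  We then enlarge its diagonal so
as to land in $\clb$.

\begin{proposition}
  \label{prop:upper}
  If $\clb\subset\clm$ is a unital inclusion and $\clm$ is injective,
  then $\kappa(\clb)\le[\clm:\clb]$.
\end{proposition}

\begin{proof}
  Let $\clm\subset\cll(\clh)$ unitally, and let $\cle$ be a unital
  completely positive projection onto $\clm$.  Take
  $k\in{\mathbb K}_X(\cla,\clb)$ with $\|k\|_{cb}\le1$, and a subset
  $F\subset X$ with $n$ elements.  By the Wittstock--Paulsen theorem
  \cite[Theorem~8.4]{Pa}, a complete contraction into $\cll(\clh^n)$
  has the form $V^*\Pi(\cdot)W$, with $\Pi$ a unital representation
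  and $V,W$ contractions.  For $k_F$ we may take $\Pi$ to be the
  amplification of a representation $\pi$ of $\cla$, and view $V$ and
  $W$ as $F\times F$ operator matrices.  The $(x,y)$ entry of
  $k_F(e_{xy}\otimes a)$ then gives
  $k(x,y)[a]=V_{xx}^*\pi(a)W_{yy}$.

  Put $u(x,1)=V_{xx}$ and $u(x,2)=W_{xx}$ for $x\in F$, and $u(x,i)=0$
  for $x\notin F$.  Then $\Lambda_F(p,q)[a]=u(p)^*\pi(a)u(q)$ is a
  completely positive kernel on $X\times\{1,2\}$ with contractive
  entries.  Take a cluster point of the net $(\Lambda_F)$ for
  pointwise weak operator convergence, and compose it with $\cle$.
  The result is a completely positive kernel on $X\times\{1,2\}$ with
  contractive entries, whose $(1,2)$ block is $k$ and whose diagonal
  blocks $L_1,L_2$ lie in ${\mathbb K}_X(\cla,\clm)$.

  Suppose $\theta:\clm\to\clb$ and $\theta-\mathrm{id}$ is completely
  positive.  Adding the completely positive kernels
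  $(\theta-\mathrm{id})\circ L_i$ to the diagonal blocks, we obtain a
  completely positive kernel on $X\times\{1,2\}$ with $(1,2)$ block
  $k$ and diagonal blocks $\theta\circ L_i$.  It is hermitian, so all
  four blocks have values in $\cll(\cla,\clb)$.
  Theorem~\ref{thm:BBLS} now gives a factorisation $v(x)=\iota(x,1)$,
  $w(x)=\iota(x,2)$ of $k$ with
  $\|v(x)\|^2,\|w(x)\|^2\le\|\theta\|$.
\end{proof}

The next lemma goes the other way, from a decomposition to a
dominating map.  It is modelled on the familiar commutative examples
of maps without positive decompositions, which subtract evaluations
along two sequences with a common limit.

\begin{lemma}
  \label{lem:double}
  Let $\clb\subset\clm$ be a unital inclusion, let $\clj$ be a closed
  ideal in a unital $C^*$-algebra $\clc$, and let $\Phi:\clc\to\clm$
  be unital and completely positive with $\Phi(\clj)\subset\clb$.  Put
  \begin{equation*}
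    \cla=\{(c_1,c_2)\in\clc\oplus\clc : c_1-c_2\in\clj\},\qquad
    u(c_1,c_2)=\tfrac12\Phi(c_1-c_2).
  \end{equation*}
  Then $u:\cla\to\clb$ is a hermitian complete contraction.  If
  $\|u\|_{dec}<r$, there is a completely positive map
  $\theta:\clc\to\clb$ with $\|\theta\|\le r$ such that
  $\theta^{(n)}(c)\ge\Phi^{(n)}(d)$ whenever $c\in M_n(\clc)$,
  $d\in M_n(\clj)$ and $0\le d\le c$.
\end{lemma}

\begin{proof}
  The map $u$ is half the difference of two unital completely positive
  maps into $\clm$, which gives the first claim.  By
  Lemma~\ref{lem:basic}(iii) there is $\psi:\cla\to\clb$ with
  $\|\psi\|\le r$ and $\psi\pm u$ completely positive.  Let
  $\theta(c)=\psi(c,c)$.  Since $(c,c)\ge(d,0)+(0,d)$ in $M_n(\cla)$,
  \begin{equation*}
    \theta^{(n)}(c)\ge\psi^{(n)}(d,0)+\psi^{(n)}(0,d)
    \ge u^{(n)}(d,0)-u^{(n)}(0,d)=\Phi^{(n)}(d).\qedhere
  \end{equation*}
\end{proof}

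\section{Order in the injective envelope}

From now on $\cli$ denotes Hamana's injective envelope of $\clb$
(\cite{Ham}; see also \cite[Chapter~15]{Pa}).  It is an injective
$C^*$-algebra containing $\clb$ as a unital $C^*$-subalgebra, and it
is \textbf{rigid}: the identity is the only unital completely positive
map $\cli\to\cli$ which fixes $\clb$ pointwise.  Fix a unital
embedding $\cli\subset\cll(\clh)$ and a unital completely positive
projection $\cle:\cll(\clh)\to\cli$.  A bounded increasing net of
self-adjoint elements of $\cli$ has a supremum in $\cli$, namely the
image under $\cle$ of its strong limit.

Let $\mathcal S_n$ be the set of unital completely positive maps
$M_n(\cli)\to\cll(\clh^n)$ fixing $M_n(\clb)$ pointwise.  Such a map
is an $M_n(\mathbb C)$-bimodule map, and hence the amplification of an
element of $\mathcal S_1$.  Rigidity therefore gives
\begin{equation}
  \label{eq:rigid}
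  \cle^{(n)}\circ\Phi=\mathrm{id}\qquad(\Phi\in\mathcal S_n).
\end{equation}
Elements of $\clb^n$ are written as columns.

\subsection{Testing positivity with columns}

Part (i) below is a norming property in the sense of Pop, Sinclair and
Smith \cite{PSS}, and part (ii) is a variant of an inequality of
Paschke \cite{Pas}.

\begin{lemma}
  \label{lem:columns}
  \begin{enumerate}
  \item If $z\in M_n(\cli)$ is self-adjoint and $c^*zc\ge0$ for all
    $c\in\clb^n$, then $z\ge0$.
  \item Let $E_0$ be a submodule, not necessarily closed, of a Hilbert
    $\clb$-module, and let $S:E_0\to\cli$ be a contractive right
    $\clb$-module map.  For $\zeta_1,\ldots,\zeta_n\in E_0$,
    \begin{equation*}
      \bigl((S\zeta_i)^*S\zeta_j\bigr)_{i,j}
      \le\bigl(\ip{\zeta_i}{\zeta_j}\bigr)_{i,j}.
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\clh$ as an orthogonal sum of cyclic subspaces
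  $\clh_\lambda=\overline{\clb\xi_\lambda}$, with projections
  $P_\lambda$.  The map $\Phi(a)=\sum P_\lambda aP_\lambda$ lies in
  $\mathcal S_1$.  The vectors $c\xi_\lambda$ with $c\in\clb^n$ are
  dense in $\clh_\lambda^n$, so $\Phi^{(n)}(z)\ge0$.  Now (i) follows
  from \eqref{eq:rigid}.

  For $\zeta\in E_0$ and $\varepsilon>0$, put
  $d=(\ip\zeta\zeta+\varepsilon)^{-1/2}\in\clb$.  Then
  $\|(S\zeta)d\|\le\|\zeta d\|\le1$, so
  $(S\zeta)^*S\zeta\le\ip\zeta\zeta+\varepsilon$.  Let
  $\varepsilon\to0$, take $\zeta=\sum\zeta_ic_i$, and apply (i) to
  obtain (ii).
\end{proof}

\subsection{Comparing elements by means of norms}

The proof of the next result is a matricial separation argument, of
the kind used in \cite{Wi} and in Magajna's work on $C^*$-convex sets
\cite{Ma}, followed by an appeal to rigidity.

\begin{proposition}
  \label{prop:compare}
  Let $s,t\in M_n(\cli)$ be positive.  Suppose that
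  \begin{equation*}
    \Bigl\|\sum_{i=1}^m c_i^*sc_i\Bigr\|
    \le\Bigl\|\sum_{i=1}^m c_i^*tc_i\Bigr\|
  \end{equation*}
  for all $m$ and all $c_1,\ldots,c_m\in\clb^n$.  Then $s\le t$.
\end{proposition}

\begin{proof}
  We first show that
  \begin{equation}
    \label{eq:majorants}
    K\in M_{mn}(\clb),\quad K\ge1_m\otimes t
    \quad\Longrightarrow\quad K\ge1_m\otimes s.
  \end{equation}
  Let $c\in\clb^{mn}$, $\varepsilon>0$ and
  $d=(c^*Kc+\varepsilon)^{-1/2}\in\clb$.  Then
  $(cd)^*(1_m\otimes t)cd\le1$, so by hypothesis the same holds with
  $s$ in place of $t$.  Thus
  $c^*(1_m\otimes s)c\le c^*Kc+\varepsilon$, and
  Lemma~\ref{lem:columns}(i) gives \eqref{eq:majorants}.

  By \eqref{eq:rigid} it suffices to find $\Phi\in\mathcal S_n$ with
  $s\le\Phi(t)$.  Suppose there is none.  The set $\mathcal S_n$ is
  convex, and compact for pointwise weak operator convergence.  Hence
  $\{\Phi(t)-q:\Phi\in\mathcal S_n,\ q\in\cll(\clh^n),\ q\ge0\}$ is a
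  weak operator closed convex set of self-adjoint operators which
  misses $s$.  A separating functional is bounded above on this set,
  and so is positive.  Thus there is
  $\xi=(\xi_1,\ldots,\xi_m)$, with $\xi_i\in\clh^n$, such that
  \begin{equation}
    \label{eq:separate}
    \sum_i\ip{\xi_i}{\Phi(t)\xi_i}<\sum_i\ip{\xi_i}{s\xi_i}
    \qquad(\Phi\in\mathcal S_n).
  \end{equation}

  On the self-adjoint part of $M_{mn}(\cli)$ consider the sublinear
  functional
  \begin{equation*}
    p(z)=\inf\{\ip{\xi}{K\xi} : K=K^*\in M_{mn}(\clb),\ K\ge z\}.
  \end{equation*}
  By the Hahn--Banach theorem there is a real linear $\sigma\le p$
  with $\sigma(1_m\otimes t)=p(1_m\otimes t)$.  It is positive, since
  $p(z)\le0$ for $z\le0$.  Its complexification agrees with
  $\ip{\xi}{\cdot\,\xi}$ on $M_{mn}(\clb)$, since
  $p(\pm K)=\pm\ip{\xi}{K\xi}$ for self-adjoint $K$ in that algebra.
  By \eqref{eq:majorants},
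  $\sigma(1_m\otimes t)\ge\sum\ip{\xi_i}{s\xi_i}$.

  The GNS construction gives a unital representation $\pi$ of
  $M_n(\cli)$ and vectors $\eta_1,\ldots,\eta_m$ with
  $\sigma(e_{ij}\otimes a)=\ip{\eta_i}{\pi(a)\eta_j}$.  The rule
  $\sum b_i\xi_i\mapsto\sum\pi(b_i)\eta_i$, for $b_i\in M_n(\clb)$, is
  isometric.  Extend it by continuity, and by zero on the orthogonal
  complement, to a partial isometry $U$ on $\clh^n$.  For
  $b\in M_n(\clb)$ we have $Ub=\pi(b)U$, and $Q=1-U^*U$ commutes with
  $b$.  Hence $\Phi(a)=U^*\pi(a)U+QaQ$ defines an element of
  $\mathcal S_n$.  It satisfies
  $\sum\ip{\xi_i}{\Phi(t)\xi_i}=\sigma(1_m\otimes t)$, contradicting
  \eqref{eq:separate}.
\end{proof}

\subsection{Averaging over signs}

Let $g_1,\ldots,g_m\in\cli$ and let $G\in M_m(\cli)$ be self-adjoint.
Conjugating by $\diag(\alpha_i)$ and averaging over $\alpha$ shows
that
\begin{equation}
  \label{eq:signs}
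  (\alpha_i\alpha_jg_ig_j^*)\le G\ \text{ for all }\alpha\in\{\pm1\}^m
  \quad\Longrightarrow\quad (g_ig_j^*)\le\diag(G_{ii}).
\end{equation}

\begin{corollary}
  \label{cor:lower}
  Let $s,t\in\cli$ be positive, with $t$ invertible.  Suppose that
  whenever $b_1,\ldots,b_m\in\clb$ satisfy
  $\|\sum b_i^*t^{-1}b_i\|\le1$, there is a self-adjoint
  $G\in M_m(\cli)$ with $G_{ii}\le s$ for all $i$ and
  $(\alpha_i\alpha_jb_ib_j^*)\le G$ for all $\alpha\in\{\pm1\}^m$.
  Then $t\le s$.
\end{corollary}

\begin{proof}
  Let $\varepsilon>0$.  For such $b_i$, \eqref{eq:signs} gives
  $(b_ib_j^*)\le1_m\otimes(s+\varepsilon)$, which means that
  $\|\sum b_i^*(s+\varepsilon)^{-1}b_i\|\le1$.  By homogeneity and
  Proposition~\ref{prop:compare}, $(s+\varepsilon)^{-1}\le t^{-1}$.
  Hence $t\le s+\varepsilon$.
\end{proof}

\section{An application of weighted kernels}

In this section we assume the following.
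\begin{itemize}
\item[(K)] Every completely contractive $\clb$-valued kernel, on any
  set, has a Kolmogorov decomposition.
\end{itemize}
No bound on the decompositions is assumed.  To use (K) we need kernels
with values in $\clb$ which nevertheless carry information about
$\cli$.  They come from the identity $b^*c=(t^{-1/2}b)^*(t^{1/2}c)$,
where $b,c\in\clb$ and $t\in\cli$.

Write $\ell^2(\Gamma,\cli)$ for the Hilbert $\cli$-module of families
$(a_\gamma)$ such that $\sum a_\gamma^*a_\gamma$ converges in norm.
Given positive invertible elements $t_\gamma\in\cli$,
$\gamma\in\Gamma$, put
\begin{equation*}
  Z=\{b\in\clb^\Gamma:(t_\gamma^{-1/2}b_\gamma)\in\ell^2(\Gamma,\cli)\},
  \qquad
  \|b\|_Z=\Bigl\|\sum_\gamma b_\gamma^*t_\gamma^{-1}b_\gamma\Bigr\|^{1/2}.
\end{equation*}
The coordinates are continuous and $\clb$ is closed in $\cli$, so $Z$
is a Banach right $\clb$-module.

\begin{proposition}
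  \label{prop:quotient}
  If {\rm(K)} holds, there are a Hilbert $\clb$-module $V$ and a
  contractive $\clb$-module map $T$ of $V$ onto $Z$.
\end{proposition}

\begin{proof}
  Let $Y$ be the closed unit ball of $Z$, and let $\Delta$ be a set of
  larger cardinality than $\clb^{Y\times Y}$.  Let $W$ be the Banach
  space of those $c\in\clb^{\Delta\times\Gamma}$ for which
  $(t_\gamma^{1/2}c_{\delta,\gamma})$ lies in
  $\ell^2(\Delta\times\Gamma,\cli)$, with the norm of that family.
  Let $W_1$ be its closed unit ball.  For $\delta\in\Delta$, $b\in Z$
  and $c\in W$ set
  \begin{equation*}
    [b,c]_\delta=\sum_\gamma b_\gamma^*c_{\delta,\gamma}
    =\sum_\gamma(t_\gamma^{-1/2}b_\gamma)^*
    (t_\gamma^{1/2}c_{\delta,\gamma}).
  \end{equation*}
  This is the inner product in $\ell^2(\Delta\times\Gamma,\cli)$ of a
  vector of norm $\|b\|_Z$ depending only on $(\delta,b)$ with a
  vector of norm $\|c\|$ depending only on $c$.  The sum converges in
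  norm, so it belongs to $\clb$.

  On the disjoint union of $\Delta\times Y$ and $W_1$ define a
  $\clb$-valued kernel by $k((\delta,b),c)=[b,c]_\delta$, with all
  other entries zero.  By Lemma~\ref{lem:basic}(ii), applied over
  $\cli$, it is completely contractive.  By (K) there are vectors in a
  Hilbert $\clb$-module $E$ with
  \begin{equation*}
    \ip{v(\delta,b)}{w(c)}=[b,c]_\delta
    \qquad(\delta\in\Delta,\ b\in Y,\ c\in W_1).
  \end{equation*}

  Let $E_0$ be the algebraic $\clb$-linear span of the $v(\delta,b)$.
  For $\eta\in E_0$, the last formula shows that
  $c\mapsto\ip{\eta}{w(c)}$ is the restriction to $W_1$ of a bounded
  linear map $W\to\clb$.  As $\eta$ ranges over the unit ball of
  $E_0$, these maps are bounded at each $c\in W_1$ by $\|w(c)\|$.  The
  uniform boundedness principle gives $N>0$ such that
  \begin{equation}
    \label{eq:ubp}
    \|\ip{w(c)}{\eta}\|\le N\|\eta\|\qquad(\eta\in E_0,\ c\in W_1).
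  \end{equation}

  Each $\delta$ determines the element
  $(b,b')\mapsto\ip{v(\delta,b)}{v(\delta,b')}$ of the infinite set
  $\clb^{Y\times Y}$.  By the choice of $\Delta$, there are distinct
  $\delta_1,\delta_2,\ldots$ which all determine the same element.
  Take finitely many $b^l\in Y$ and $\beta_l\in\clb$, and put
  \begin{equation*}
    b=\sum_l b^l\beta_l\in Z,\qquad
    \zeta_i=\sum_l v(\delta_i,b^l)\beta_l\in E_0.
  \end{equation*}
  Then $\ip{\zeta_i}{\zeta_i}$ does not depend on $i$.  We claim that
  \begin{equation}
    \label{eq:claim}
    \|b\|_Z\le N\|\zeta_1\|.
  \end{equation}

  Let $F\subset\Gamma$ be finite, let $b_F$ be the column
  $(b_\gamma)_{\gamma\in F}$, and let
  $t_F=\diag(t_\gamma)_{\gamma\in F}$.  Suppose that
  $c_1,\ldots,c_m\in\clb^F$ and $\|\sum c_i^*t_Fc_i\|\le1$.  For
  $\alpha\in\{\pm1\}^m$, let $c^\alpha\in W_1$ equal $\alpha_ic_i$ on
  $\{\delta_i\}\times F$ for $i\le m$, and vanish elsewhere.  With
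  $g_i=b_F^*c_i$ we have $\ip{\zeta_i}{w(c^\alpha)}=\alpha_ig_i$.  By
  \eqref{eq:ubp}, Lemma~\ref{lem:columns}(ii) applies to
  $N^{-1}\ip{w(c^\alpha)}{\cdot\,}$ and gives
  \begin{equation*}
    (\alpha_i\alpha_jg_ig_j^*)\le N^2\bigl(\ip{\zeta_i}{\zeta_j}\bigr).
  \end{equation*}
  The right side does not depend on $\alpha$, so \eqref{eq:signs}
  yields
  \begin{equation*}
    \Bigl\|\sum_i c_i^*b_Fb_F^*c_i\Bigr\|
    =\bigl\|(g_ig_j^*)\bigr\|\le N^2\|\zeta_1\|^2.
  \end{equation*}
  By homogeneity and Proposition~\ref{prop:compare},
  $b_Fb_F^*\le N^2\|\zeta_1\|^2t_F$.  Equivalently,
  $\|t_F^{-1/2}b_F\|\le N\|\zeta_1\|$, and the supremum over $F$ gives
  \eqref{eq:claim}.

  It follows that $\zeta_1\mapsto N^{-1}b$ is a well defined
  contractive module map on the $\clb$-linear span of
  $v(\delta_1,Y)$.  Let $V$ be the closure of this span and $T$ the
  continuous extension.  The range of $T$ is a linear space containing
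  $N^{-1}Y$, so it is all of $Z$.
\end{proof}

For a $C^*$-algebra $\cld$, possibly without unit, the set
$\Omega(\cld)=\{d\in\cld:d\ge0,\ \|d\|<1\}$ is upward directed and is
an approximate unit \cite[Theorem~1.4.2]{Pe}.  If
$\varphi:\cld\to\clb$ is completely positive, we write $\sup\varphi$
for the supremum \emph{in $\cli$} of the upward directed set
$\varphi(\Omega(\cld))$.  Note that $\|\varphi\|\le\|\sup\varphi\|$.

\begin{theorem}
  \label{thm:structure}
  Assume {\rm(K)}.  For every positive invertible $t\in\cli$ there are
  a $C^*$-algebra $\cld$ and a completely positive map
  $\varphi:\cld\to\clb$ with $\sup\varphi=t$.
\end{theorem}

\begin{proof}
  We first find $r\ge1$, independent of $t$, such that some $\varphi$
  satisfies
  \begin{equation}
    \label{eq:approx}
    r^{-2}t\le\sup\varphi\le t.
  \end{equation}
  Choose the family $(t_\gamma)$ so that each positive invertible
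  element of $\cli$ occurs on a set of indices of larger cardinality
  than $\cli$.  Let $T:V\to Z$ be given by
  Proposition~\ref{prop:quotient}.  By the open mapping theorem there
  is $r\ge1$ such that each element of the closed unit ball of $Z$ has
  a preimage of norm less than $r$.

  Let $\clk$ be the Hilbert space $V\otimes_\clb\clh$.  For
  $\zeta\in V$ define $\hat\zeta:\clh\to\clk$ by
  $\hat\zeta h=\zeta\otimes h$.  Since
  $\hat\zeta^*\hat\eta=\ip\zeta\eta\in\clb$, the closed span $\cld$ of
  the operators $\hat\zeta\hat\eta^*$ is a $C^*$-algebra.  Apply
  Lemma~\ref{lem:columns}(ii) to
  $\zeta\mapsto t_\gamma^{-1/2}(T\zeta)_\gamma$.  It shows that
  $\zeta\otimes h\mapsto t_\gamma^{-1/2}(T\zeta)_\gamma h$ extends to
  a contraction $\clk\to\clh$.  Multiplying by $t_\gamma^{1/2}$, we
  obtain $R_\gamma:\clk\to\clh$ with
  \begin{equation*}
    R_\gamma\hat\zeta=(T\zeta)_\gamma\in\clb,\qquad
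    R_\gamma R_\gamma^*\le t_\gamma.
  \end{equation*}
  Thus $\varphi_\gamma(d)=R_\gamma dR_\gamma^*$ is a completely
  positive map of $\cld$ into $\clb$, and
  $\sup\varphi_\gamma\le t_\gamma$.

  Fix $t$.  There are distinct $\gamma_1,\gamma_2,\ldots$ with
  $t_{\gamma_i}=t$ for which $s=\sup\varphi_{\gamma_i}$ does not
  depend on $i$.  Let $b_1,\ldots,b_m\in\clb$ satisfy
  $\|\sum b_i^*t^{-1}b_i\|\le1$.  For each $\alpha\in\{\pm1\}^m$
  choose $\zeta_\alpha\in V$ with $\|\zeta_\alpha\|<r$ and
  $(T\zeta_\alpha)_{\gamma_i}=\alpha_ib_i$ for $i\le m$.  The finitely
  many elements $r^{-2}\hat\zeta_\alpha\hat\zeta_\alpha^*$ of
  $\Omega(\cld)$ have a common majorant $d\in\Omega(\cld)$.  For every
  $\alpha$,
  \begin{equation*}
    (\alpha_i\alpha_jb_ib_j^*)
    =\bigl(R_{\gamma_i}\hat\zeta_\alpha\hat\zeta_\alpha^*R_{\gamma_j}^*\bigr)
    \le r^2\bigl(R_{\gamma_i}dR_{\gamma_j}^*\bigr).
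  \end{equation*}
  The matrix on the right lies in $M_m(\clb)$ and has diagonal entries
  $r^2\varphi_{\gamma_i}(d)\le r^2s$.  Corollary~\ref{cor:lower} gives
  $t\le r^2s$, which proves \eqref{eq:approx}.

  We now iterate.  Put $q_0=t$.  Given a positive invertible $q_j$,
  choose a completely positive $\psi_j:\cld_j\to\clb$ such that
  $s_j=\sup\psi_j$ satisfies $r^{-2}q_j\le s_j\le q_j$, and put
  $q_{j+1}=q_j-\frac12s_j$.  Then
  \begin{equation*}
    \tfrac12q_j\le q_{j+1}\le\bigl(1-\tfrac12r^{-2}\bigr)q_j .
  \end{equation*}
  So $q_{j+1}$ is positive and invertible, $\sum\|s_j\|<\infty$, and
  $t=\frac12\sum s_j$.  On the $c_0$-direct sum of the $\cld_j$ define
  $\varphi((d_j))=\frac12\sum\psi_j(d_j)$.  The series converges in
  norm, so $\varphi$ is a completely positive map into $\clb$, and
  $\sup\varphi\le t$.  Taking the supremum in one coordinate at a time
  gives $\sup\varphi\ge\frac12\sum_{j\le n}s_j$ for all $n$.  Hence
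  $\sup\varphi=t$.
\end{proof}

\section{Decomposition of kernels and injectivity}

We can now assemble the main theorem.  Recall that a $C^*$-algebra is
\textbf{monotone complete} if every bounded increasing net of its
self-adjoint elements has a least upper bound in the algebra.  Von
Neumann algebras and injective $C^*$-algebras are examples.  The case
$\clm=\clb$ of part (i) contains \cite[Theorem~6.1]{BDT}.

\begin{theorem}
  \label{thm:main}
  Let $\clb$ be a unital $C^*$-algebra.
  \begin{enumerate}
  \item Suppose $\clb$ has finite index in an injective $C^*$-algebra
    $\clm$.  Then for all $X$ and $\cla$, every regular completely
    bounded kernel in ${\mathbb K}_X(\cla,\clb)$ has a Kolmogorov
    decomposition.  Moreover
    $\|k\|_{dec}\le[\clm:\clb]\,\|k\|_{cb}$ for all
    $k\in{\mathbb K}_X(\cla,\clb)$.
  \item The following are equivalent:
    \begin{enumerate}
    \item $\clb$ is injective;
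    \item $\kappa(\clb)=1$;
    \item $\kappa(\clb)<2$;
    \item $\kappa_0(\clb)<\sqrt2$.
    \end{enumerate}
  \item If $\clb$ is monotone complete, then it is injective if and
    only if every regular completely bounded $\clb$-valued kernel has
    a Kolmogorov decomposition.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (i) follows from Proposition~\ref{prop:upper},
  Lemma~\ref{lem:basic} and the remark after it.  Since
  $[\clb:\clb]=1$, this also gives (a) $\Rightarrow$ (b), and (b)
  plainly implies (c) and (d).

  For the two remaining implications in (ii) we use a common
  criterion.  Given a self-adjoint $a\in\cli$ with $\|a\|<1$, put
  $t_0=\frac12(1+a)$ and $t_1=\frac12(1-a)$.  Suppose there is
  $\rho<2$ such that for every such $a$ we can find
  $\ell_0,\ell_1\in\clb$ with
  \begin{equation}
    \label{eq:criterion}
    \ell_0\ge t_0,\qquad\ell_1\ge t_1,\qquad\ell_0+\ell_1\le\rho.
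  \end{equation}
  The positive elements $\ell_j-t_j$ have sum at most $\rho-1$, so
  their difference $\ell_0-\ell_1-a$ has norm at most $\rho-1$.  The
  quotient map $\cli_{sa}\to\cli_{sa}/\clb_{sa}$ of self-adjoint parts
  then has norm less than one, and is therefore zero.  Thus
  $\clb=\cli$ is injective.

  (c) $\Rightarrow$ (a): Fix $\rho$ with $\kappa(\clb)<\rho<2$.
  Condition (K) holds, so Theorem~\ref{thm:structure} provides
  completely positive maps $\varphi_j:\cld_j\to\clb$ with
  $\sup\varphi_j=t_j$, for $j=0,1$.  Let $\clc_j$ be obtained by
  adjoining a new unit to $\cld_j$, and define
  $\tilde\varphi_j:\clc_j\to\cli$ by
  $\tilde\varphi_j(d+\lambda1)=\varphi_j(d)+\lambda t_j$.  This map is
  completely positive.  Indeed, take a Stinespring representation
  $\varphi_j=R^*\pi(\cdot)R$ with $\pi$ nondegenerate.  Then $R^*R$ is
  the strong limit of $\varphi_j(\Omega(\cld_j))$, so $R^*R\le t_j$,
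  and
  \begin{equation*}
    \tilde\varphi_j(d+\lambda1)
    =R^*(\pi(d)+\lambda1)R+\lambda(t_j-R^*R).
  \end{equation*}

  Apply Lemma~\ref{lem:double} with $\clm=\cli$,
  $\clc=\clc_0\oplus\clc_1$, $\clj=\cld_0\oplus\cld_1$ and
  $\Phi(c_0,c_1)=\tilde\varphi_0(c_0)+\tilde\varphi_1(c_1)$, which is
  unital as $t_0+t_1=1$.  We obtain $\theta:\clc\to\clb$ with
  $\|\theta\|\le\rho$.  The elements $\ell_0=\theta(1,0)$ and
  $\ell_1=\theta(0,1)$ satisfy $\ell_j\ge\varphi_j(d)$ for all
  $d\in\Omega(\cld_j)$, so $\ell_j\ge t_j$.  Also
  $\ell_0+\ell_1=\theta(1)\le\rho$, and \eqref{eq:criterion} holds.

  (d) $\Rightarrow$ (a): Fix $r$ with $\kappa_0(\clb)<r<\sqrt2$, and a
  set $\Gamma$ of larger cardinality than $\clb$.  Let $Y$ consist of
  the pairs $(j,b)$ with $j\in\{0,1\}$, $b\in\clb^\Gamma$ finitely
  supported and $\|\sum b_\gamma^*t_j^{-1}b_\gamma\|\le1$.  On the
  disjoint union of $\Gamma\times\{0,1\}$ and $Y$ define
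  \begin{equation*}
    k((\gamma,i),(j,b))=(-1)^{ij}b_\gamma,
  \end{equation*}
  with all other entries zero.  This is the inner product of the
  vectors
  \begin{equation*}
    e_{\gamma,0}\,t_0^{1/2}+(-1)^ie_{\gamma,1}\,t_1^{1/2}
    \qquad\text{and}\qquad
    \sum_{\gamma'}e_{\gamma',j}\,t_j^{-1/2}b_{\gamma'}
  \end{equation*}
  in the unit ball of $\ell^2(\Gamma\times\{0,1\},\cli)$, so $k$ is
  completely contractive.  It therefore has a factorisation over
  $\clb$ with $\|v(x)\|\le r$ and $\|w(x)\|\le1$ for all $x$.  Put
  $z_j(\gamma)=\frac12(v(\gamma,0)+(-1)^jv(\gamma,1))$.  Then
  \begin{equation*}
    \ip{z_j(\gamma)}{w(j,b)}=b_\gamma,\qquad
    \ip{z_0(\gamma)}{z_0(\gamma)}+\ip{z_1(\gamma)}{z_1(\gamma)}\le r^2.
  \end{equation*}

  Choose distinct $\gamma_1,\gamma_2,\ldots$ such that both elements
  $\ell_j=\ip{z_j(\gamma_p)}{z_j(\gamma_p)}$ are independent of $p$.
  Let $b_1,\ldots,b_m\in\clb$ satisfy
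  $\|\sum b_p^*t_j^{-1}b_p\|\le1$, and let $\alpha\in\{\pm1\}^m$.  Let
  $b^\alpha$ equal $\alpha_pb_p$ at $\gamma_p$ for $p\le m$, and
  vanish elsewhere.  Lemma~\ref{lem:columns}(ii), applied to
  $\ip{w(j,b^\alpha)}{\cdot\,}$, gives
  \begin{equation*}
    (\alpha_p\alpha_qb_pb_q^*)_{p,q}
    \le\bigl(\ip{z_j(\gamma_p)}{z_j(\gamma_q)}\bigr)_{p,q}.
  \end{equation*}
  By Corollary~\ref{cor:lower}, $\ell_j\ge t_j$.  So
  \eqref{eq:criterion} holds with $\rho=r^2<2$.

  Finally we prove (iii), one direction of which is contained in (i).
  For the other, suppose $\clb$ is monotone complete and satisfies
  (K).  Let $t\in\cli$ be such that $t$ and $1-t$ are positive and
  invertible.  By Theorem~\ref{thm:structure} there are bounded upward
  directed sets $P,Q$ of positive elements of $\clb$ whose suprema in
  $\cli$ are $t$ and $1-t$.  Let $s$ be the supremum of $P$ in $\clb$.
  It is an upper bound for $P$ in $\cli$, so $s\ge t$.  For $q\in Q$,
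  the element $1-q\ge t$ is an upper bound for $P$ in $\clb$, so
  $q\le1-s$.  Taking the supremum over $Q$ in $\cli$ gives
  $1-t\le1-s$.  Hence $t=s\in\clb$.  Such elements $t$ span $\cli$,
  and so $\clb=\cli$.
\end{proof}

\section{Some examples}

We finish with a class of algebras for which the hypothesis of
Theorem~\ref{thm:main}(i) is necessary and its constant is exact.  The
class includes every unital $C^*$-algebra between the compact
operators and $\cll(\clh)$, or between $c_0$ and $\ell^\infty$.

\begin{proposition}
  \label{prop:ideal}
  Let $\clb\subset\clm$ be a unital inclusion with $\clm$ injective,
  and suppose $\clb$ contains an essential closed ideal $\clj$ of
  $\clm$.  Then $\kappa(\clb)=[\clm:\clb]$.  This number is finite if
  and only if, for all $X$ and $\cla$, every regular completely
  bounded kernel in ${\mathbb K}_X(\cla,\clb)$ has a Kolmogorov
  decomposition.
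\end{proposition}

\begin{proof}
  Let $u$ be the map of Lemma~\ref{lem:double} for $\clc=\clm$ and
  $\Phi=\mathrm{id}$.  If $\|u\|_{dec}<r$, we obtain
  $\theta:\clm\to\clb$ with $\|\theta\|\le r$ and
  \begin{equation*}
    \theta^{(n)}(c)\ge c^{1/2}(1_n\otimes e)c^{1/2}
    \qquad(c\in M_n(\clm),\ c\ge0,\ e\in\Omega(\clj)).
  \end{equation*}
  As $\clj$ is essential, a faithful nondegenerate representation of
  $\clj$ extends to a faithful representation of $\clm$.  In it
  $\Omega(\clj)$ converges strongly to $1$, so
  $\theta^{(n)}(c)\ge c$.  Together with Proposition~\ref{prop:upper}
  this gives
  \begin{equation*}
    [\clm:\clb]\le\|u\|_{dec}\le\kappa(\clb)\le[\clm:\clb].
  \end{equation*}
  If the index is finite, Theorem~\ref{thm:main}(i) applies.  If not,
  then $u$ has no Kolmogorov decomposition, because any factorisation
  on a one point set is bounded.
\end{proof}

The following construction is in the spirit of Huruya's example
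\cite{Hu84}.

\begin{example}
  Let $\clm$ be the direct sum of $n$ copies of $\cll(\ell^2)$, and
  let
  \begin{equation*}
    \clb_n=\{(a_1,\ldots,a_n)\in\clm :
    a_i-a_j\text{ is compact for all }i,j\}.
  \end{equation*}
  This contains the essential ideal of $n$-tuples of compact
  operators.  The map
  $\theta(a_1,\ldots,a_n)=(\sum a_i,\ldots,\sum a_i)$ has range in
  $\clb_n$ and norm $n$, and $\theta-\mathrm{id}$ is completely
  positive.  Conversely, let $\theta:\clm\to\clb_n$ be any map with
  $\theta-\mathrm{id}$ completely positive.  Let $e_i$ be the unit of
  the $i$th summand, and let $q$ send an element of $\clb_n$ to the
  common image of its entries in the Calkin algebra.  From
  $\theta(e_i)\ge e_i$ we get $q(\theta(e_i))\ge1$, and so
  $q(\theta(1))\ge n$.  By Proposition~\ref{prop:ideal},
  \begin{equation*}
    \kappa(\clb_n)=[\clm:\clb_n]=n.
  \end{equation*}
  For $n\ge2$ the algebra $\clb_n$ is therefore not injective, yet
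  Theorem~\ref{thm:main}(i) applies to it.  The case $n=2$ shows that
  condition (c) of Theorem~\ref{thm:main} cannot be weakened to
  $\kappa(\clb)\le2$, and that monotone completeness cannot be dropped
  from part (iii).  Using $\ell^\infty$ and $c_0$ in place of
  $\cll(\ell^2)$ and the compact operators gives commutative examples
  with the same constants.
\end{example}

We have not determined whether finite index is necessary for the
decomposition of all regular kernels outside the settings of
Theorem~\ref{thm:main}(iii) and Proposition~\ref{prop:ideal}, nor
whether $\sqrt2$ is optimal in condition (d).

\end{document}
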